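# Relations among the classes $[\mathcal C(\mathfrak g,k)]$ in the Witt group of nondegenerate braided fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davydov, Müger, Nikshych and Ostrik asked for the relations among the Witt classes of the categories $\mathcal C(\mathfrak g,k)$. We answer this question for all simple Lie algebras and all levels at once, up to finitely many relations. Every relation follows from eight families of conformal embeddings, the known relations among pointed and Ising classes, and finitely many sporadic relations. We also construct an integer-valued Witt invariant from Hodge structures on conformal blocks. We use it to prove that there are no sporadic relations among the classes $[\mathcal C(\mathfrak{sl}_N,k)]$ with $N+k$ odd.

## 1 Introduction

The categories $\mathcal C(\mathfrak g,k)$ of integrable level $k$ modules over affine Lie algebras are conjectured to generate the pseudo-unitary part of the Witt group $\mathcal W$. The problem of finding the relations among their classes was posed in [DMNO, Section 6]. Our main result, Theorem 3, solves it up to finitely many relations. Modulo the pointed and Ising classes and a finitely generated subgroup, we give an explicit basis of the group generated by all $[\mathcal C(\mathfrak g,k)]$.

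Sporadic relations do exist, for instance $[\mathcal C(\mathfrak{sl}_3,21)]^8=1$, and we do not determine their finite list. For $\mathfrak{sl}_N$ with $N+k$ odd, Theorem 4 gives the complete answer with no exceptions. Its proof rests on Theorem 2, which constructs a homomorphism onto $\mathbb Z$ from the group of Witt classes of pseudo-unitary modular categories with twists of odd order. The familiar Witt invariants, namely the central charges and the signature, take values in torsion groups.

The relations were previously classified for $\mathfrak{sl}_2$ in [DNO], for $\mathfrak{sl}_3$ in [S1], and for $\mathfrak{so}_5$ and $\mathfrak g_2$ in [S3]. In unbounded rank, signatures were used in [NRWZ, RRW] to prove independence of subsequences of the classes $[\mathcal C(\mathfrak{so}_N,N)]$. We follow the strategy of [DNO, S1], which is to find simple, completely anisotropic representatives. The obstacle is the classification of connected étale algebras. Building on Ocneanu's ideas and [S2], Gannon [Ga] showed that non-pointed ones occur only at levels $O(r^{3+\epsilon})$ in rank $r$. This leaves infinitely many pairs $(\mathfrak g,k)$. Edie-Michell and Katumba [EK] treated type $A$ in all ranks, assuming that the algebra has a summand with four boxes. We prove that such a summand is forced, in every classical type, in the range we need.

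Section 2 recalls étale algebras and Witt groups. Section 3 produces the anisotropic representatives (Theorem 1). Section 4 constructs and computes the new invariant. Section 5 classifies the relations, and Section 6 lists what remains open.

## 2 Preliminaries

### 2.1 Étale algebras

Categories are over $\mathbb C$. Unless stated otherwise they are pseudo-unitary, with positive dimensions $d_X$, twists $\theta_X$ and double braiding $c^2_{X,Y}$. We write $X\subset Y$ for a direct summand. A loop labelled $Y$ around a simple object $X$ acts by $\chi_X(Y)=\operatorname{Tr}(c^2_{X,Y})/d_X$.

Let $A$ be a connected étale algebra in a modular category $\mathcal C$. Let $F:\mathcal C\to\mathcal C_A$ be the free module functor, and $\mathcal C_A^0$ the category of dyslectic modules. We use the following facts from [DMNO]. We have $\theta_A=1$ and
$$\operatorname{Hom}(FX,FY)=\operatorname{Hom}(X,Y\otimes A),\qquad \dim\mathcal C_A=\frac{\dim\mathcal C}{d_A},\qquad \dim\mathcal C_A^0=\frac{\dim\mathcal C}{d_A^2}.\tag{1}$$
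The module $F(X)$ is dyslectic exactly when $X$ centralizes $A$. The functor $F$ is central, and $Z(\mathcal C_A)\simeq\mathcal C\boxtimes(\mathcal C_A^0)^{\rm rev}$ with forgetful functor $X\boxtimes M\mapsto F(X)\otimes M$. If $\mathcal C$ is unitary, then so are $\mathcal C_A$ and $F$ [CGGH]. We call $A$ *pointed* if it is a sum of invertible objects.

Let $\mu$ be simple, and let $f:\mathbf 1\to F(\mu)$ and $f^*:F(\mu)\to\mathbf 1$ satisfy $f^*f=1$. With $\pi_\nu$ the projection of $\mu\otimes\mu$ onto its $\nu$-isotypic part, put
$$p(\nu)=(f^*\otimes f^*)F(\pi_\nu)(f\otimes f),\qquad p^\circ(\nu)=N_{\mu\mu}^\nu d_\nu/d_\mu^2 .\tag{2}$$
Then $p$ is supported on summands of $A$. In the unitary case, with $f^*$ the adjoint of $f$, both $p$ and $p^\circ$ are probability measures.

**Lemma 2.1.1.** *If $F(Y)$ is simple, then $\sum_\nu p(\nu)\chi_\nu(Y)=\chi_\mu(Y)^2/d_Y=\sum_\nu p^\circ(\nu)\chi_\nu(Y)$.*

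*Proof.* The second equality holds because $\chi_Y$ is a ring homomorphism. For the first, write
$$c^2_{Y,\mu\otimes\mu}=(c_{\mu,Y}\otimes1)(1\otimes c^2_{Y,\mu})(c_{Y,\mu}\otimes1).$$
The endomorphism $(1\otimes f^*)F(c^2_{Y,\mu})(1\otimes f)$ of $F(Y)$ has trace $\chi_\mu(Y)$, so it is the scalar $\chi_\mu(Y)/d_Y$. Apply this to the second copy of $\mu$, then to the first, and take the trace over $F(Y)$. ∎

For simple objects of a unitary modular category, let $\delta(X,Y)$ be the $L^2$-norm of $c^2_{X,Y}-1$ for the normalized trace. It is symmetric and is unchanged by $X\mapsto X^*$.

**Lemma 2.1.2.** *If $Z\subset X\otimes X^*$ is simple, then $\delta(Z,Z)\le4\delta(X,X)$.*

*Proof.* We have $c^2_{X\otimes X^*,Y}=u_1u_2$. Up to conjugation by the braiding of $X$ with $X^*$, the unitary $u_i$ is the double braiding of $Y$ with one factor. The partial trace of a projection onto $Z$ over either factor is a scalar. So the restriction of $u_i-1$ to $Z\otimes Y$ has normalized $L^2$-norm $\delta(X,Y)$. Hence $\delta(Z,Y)\le2\delta(X,Y)$. Apply this twice. ∎

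### 2.2 Witt groups

Let $s\mathcal W$ be the Witt group of slightly degenerate braided fusion categories, and $s\mathcal W_{\rm pt}$ its pointed subgroup. A slightly degenerate category is *$s$-simple* if it is not pointed and has no fusion subcategory strictly between $\mathrm{sVec}$ and itself. We use the following result [DNO, Theorem 4.13 and Section 5].

**Theorem (Davydov–Nikshych–Ostrik).** *The group $s\mathcal W/s\mathcal W_{\rm pt}$ is the abelian group generated by the equivalence classes of completely anisotropic $s$-simple categories $\mathcal P$, subject only to the relations $[\mathcal P][\mathcal P^{\rm rev}]=1$.*

The assignment $\mathcal C\mapsto\mathcal C\boxtimes\mathrm{sVec}$ gives a homomorphism $\Pi:\mathcal W\to s\mathcal W/s\mathcal W_{\rm pt}$ that kills the pointed and Ising classes.

## 3 The categories $\mathcal C(\mathfrak g,k)$

### 3.1 Numerical data

The category $\mathcal C=\mathcal C(\mathfrak g,k)$ is unitary [We]; see [BK] for its modular data. Two weights whose levels sum to at most $k$ fuse as in $\operatorname{Rep}\mathfrak g$. The weights in the root lattice span a subcategory $\mathcal C_{\rm ad}$, whose centralizer is the pointed part $\mathcal C_{\rm pt}$. We write $\mathfrak g$ also for the adjoint object. If $k\ge3$, or if $\mathfrak g=\mathfrak{sl}_N$ with $N$ odd, every noninvertible simple object generates a subcategory containing $\mathcal C_{\rm ad}$ [Sa].

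The next observation goes back to Ocneanu (see [Ga]).

**Lemma 3.1.1.** *Let $A\in\mathcal C$ be a non-pointed connected étale algebra. Let $\nu$ be a simple object generating a subcategory that contains $\mathcal C_{\rm ad}$. If $F(\nu)$ has a dyslectic summand, then $A$ and $\nu\otimes\nu^*$ have a nontrivial common summand.*

*Proof.* Otherwise $F(\nu)$ is simple by (1), hence dyslectic. Then $A$ centralizes $\mathcal C_{\rm ad}$, so it is pointed. ∎

For classical $\mathfrak g$, with vector representation $V$ of dimension $N$, we use these parameters.

| $\mathfrak g$ | $K$ | $N'$ | $\varepsilon$ | $\beta$ |
|---|---|---|---|---|
| $\mathfrak{sl}_N$ | $k$ | $N$ | $0$ | $1$ |
| $\mathfrak{so}_N$ | $k$ | $N-1$ | $1$ | $1/2$ |
| $\mathfrak{sp}_N$ | $2k$ | $N+1$ | $-1$ | $1/2$ |

Put $\kappa=2N'+K-N$, $q=e^{\pi i/\kappa}$ and $[n]=\sin(\pi n/\kappa)/\sin(\pi/\kappa)$. Then $d_V=[N']+\varepsilon$. Until the end of Section 3.4 we assume
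$$K\ge N,\qquad \kappa\le N^4,\qquad N\text{ is large}.\tag{3}$$
Thus $N'\le\kappa/2$ and $[N']\asymp N$. All implied constants are absolute.

A *diagram* is a Young diagram for $\mathfrak{so}_N$ and $\mathfrak{sp}_N$. For $\mathfrak{sl}_N$ it is a pair of Young diagrams, labelling a mixed tensor representation. Its *size* $|\lambda|$ is its number of boxes, and its *width* is the greatest length of a row or column. We write $c(\square)$ for the content of a box and $c(\lambda)$ for the sum of the contents. Every diagram below has width $o(N)$, so tensor products are the stable classical ones. Size and width are subadditive in these products.

Put $y_\square=\pi(N'+2c(\square))/\kappa$. Then
$$\theta_\lambda=q^{N'|\lambda|+2c(\lambda)}=\exp\Big(i\sum_{\square\in\lambda}y_\square\Big).\tag{4}$$
For $\mathfrak{sl}_N$ this holds when the two Young diagrams have equal size, as they do in $\mathcal C_{\rm ad}$. If their sizes differ by $m$, there is an extra factor $q^{-m^2/N}$.

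Normalize the invariant form so that the standard coordinate vectors $\epsilon_i$ are orthonormal. Let $t_\lambda=q^{2(\lambda+\rho)}$ in the maximal torus. Then $\chi_\lambda(Y)$ is the classical character of $Y$ at $t_\lambda$. Let $P_r(\lambda)$ be the trace of $t_\lambda^r$ on $V$. Adding boxes one at a time gives, for the diagrams in (4),
$$P_r(0)=\varepsilon+\frac{\sin(\pi rN'/\kappa)}{\sin(\pi r/\kappa)},\qquad \operatorname{Re}P_r(\lambda)=P_r(0)-\frac2\beta\sin\frac{\pi r}\kappa\sum_{\square\in\lambda}\sin(ry_\square).\tag{5}$$

Let $\omega(\lambda)$ be the reciprocal of the product of all hook lengths of $\lambda$.

**Lemma 3.1.2.** *If $\lambda$ has width at most $w=o(N)$, then $d_\lambda=[N']^{|\lambda|}\,\omega(\lambda)\,e^{O(|\lambda|w/N)}$.*

*Proof.* Add a box in row $i\le w$, and put $l=\lambda+\rho$. By the Weyl dimension formula, $d_\lambda$ is multiplied by three groups of factors.

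- The roots $\epsilon_i-\epsilon_j$ with $j\le w$, $j\neq i$ give $\prod_j\frac{l_i+1-l_j}{l_i-l_j}\cdot(1+O(w^2/\kappa^2))$.
- The factors $[l_i+1-v]/[l_i-v]$ for $v=\rho_{w+1},\rho_{w+1}-1,\dots,-\rho_{w+1}$ telescope to $[N'](1+O(w/N))/(\lambda_i+w+1-i)$.
- There remain $O(w)$ ratios of nearby quantum integers with arguments $\asymp N$. Each is $1+O(1/N)$.

Frobenius' formula says that $\omega(\lambda)=\prod_{i<j\le w}(l_i-l_j)/\prod_{i\le w}(\lambda_i+w-i)!$. So the product of the three groups is $[N']\,\omega(\lambda+\square)\,\omega(\lambda)^{-1}(1+O(w/N))$. The second Young diagram for $\mathfrak{sl}_N$ is handled symmetrically. ∎

### 3.2 A first small summand

**Proposition 3.2.1.** *A non-pointed connected étale algebra $A\in\mathcal C$ has a nontrivial summand of size $O(N^{1.2})$ and width $O(N^{0.6})$.*

*Proof.* Let $Y$ be the staircase $(s,s-1,\dots,1)$, taken twice for $\mathfrak{sl}_N$. The number $s=O(N^{0.6})$ will be chosen below. Suppose that $A$ and $Y^{\otimes4}$ have no nontrivial common summand.

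*An inequality.* By Lemma 3.1.1, the dyslectic part of $F(Y\otimes Y)$ is $\mathbf 1$. So the objects $F(Y)\otimes M$, with $M$ simple in $\mathcal D=\mathcal C_A^0$, are simple and distinct. Squared dimensions are totally positive [ENO, Theorem 2.3]. Hence every Galois automorphism $\sigma$ satisfies
$$\sigma(\dim\mathcal C_A)\ge\sigma(d_Y)^2\sigma(\dim\mathcal D),\qquad\sigma(\dim\mathcal D)\ge1.$$
Since $(\dim\mathcal C_A)^2=\dim\mathcal C\dim\mathcal D$, we get $\sigma(d_Y)^4\le\sigma(\dim\mathcal C)$. With $E(\lambda)=-\log\sigma(d_\lambda^2/\dim\mathcal C)$, this reads
$$E(0)-2E(Y)\le0.\tag{6}$$
We will contradict (6) with $\sigma(q)=q^\ell$ for a suitable $\ell$ prime to $2\kappa$. Put $x=\ell/\kappa$.

*A formula for $E$.* We have $d_\lambda^2/\dim\mathcal C=I^{-1}\prod_\alpha(1-t_\lambda^\alpha)$. The product is over all roots, and $I$ is an integer with $\log I=O(N\log N)$. For $z^{2\kappa}=1\ne z$, partial summation gives
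$$-\log|1-z|=\operatorname{Re}\sum_{r\le N\kappa}z^r/r+O(1/N).$$
Also $\sum_\alpha t_\lambda^{r\alpha}=\beta|P_r(\lambda)|^2+O(N)$. Summing (5) along the antidiagonals of the staircase gives $P_{r\ell}(0)=\varepsilon+a(rx)$ and $P_{r\ell}(Y)=\varepsilon+a(rx)b(rx)$, where
$$a(y)=\frac{\sin\pi N'y}{\sin\pi y},\qquad b(y)=\frac{\cos\pi(2s+1)y}{\cos\pi y}.$$
Therefore
$$E(0)-2E(Y)=\beta\sum_{r\le N\kappa}\frac{a(rx)^2\,(1-2b(rx)^2)}r+O(N\log N).\tag{7}$$
We take $\ell\in[L_0,2L_0]$ with $L_0=\kappa N^{-0.6}$, and choose $s$ with $|(2s+1)x-\frac12|\le x$.

*The terms $r\le1/(4x)$.* Here $1-2b(rx)^2=(-1)^{r-1}+O(rx)$. These terms therefore sum to
$$\frac{\Phi(N'x)}{\pi^2x^2}+O(1/x),\qquad \Phi(u)=\sum_{r\ge1}(-1)^{r-1}\frac{\sin^2\pi ru}{r^3}.$$
We have $\Phi(0)=\Phi'(0)=\Phi'(\frac12)=0$ and $\Phi''(u)=2\pi^2\log|2\cos\pi u|$. So $\Phi'$ is concave and positive on $(0,\frac12)$, and $\Phi''(0)>0$. It follows that $\Phi(u)\gg\|u\|^2$, where $\|u\|$ is the distance to $\mathbb Z$.

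*The terms $r>1/(4x)$.* We have $(ab)(rx)^2\le\Gamma(r\ell)$, where $\Gamma(m)=\min(2N,\,2/|\sin(2\pi m/\kappa)|)^2$. So these terms sum to at least $-2T(\ell)$, where
$$T(\ell)=\sum_{1/(4x)<r\le N\kappa}\Gamma(r\ell)/r.$$
The sum of $\Gamma$ over $\kappa$ consecutive integers is $O(N\kappa)$. Put $m=r\ell$ and use the divisor bound:
$$\sum_{L_0\le\ell\le2L_0}T(\ell)\le L_0N^{o(1)}\sum_{\kappa/4<m\le N\kappa^2}\frac{\Gamma(m)}m\le L_0N^{1+o(1)}.\tag{8}$$

*The choice of $\ell$.* By Dirichlet's theorem there is a reduced fraction $u/v$ with $v\le4L_0$ and $|N'/\kappa-u/v|\le1/(4L_0v)$. We have $v>1$, since $L_0N'/\kappa\to\infty$ and $N'/\kappa\le\frac12$. If $\ell\le2L_0$ is prime to $v$, then $\|N'x\|\ge\frac12\|\ell u/v\|$.

By Möbius inversion, at least $L_0N^{-o(1)}$ integers in $[L_0,2L_0]$ are prime to $2\kappa v$. At most $10L_0N^{-0.05}$ integers in this interval satisfy $0<\|\ell u/v\|<N^{-0.05}$. By (8), one of the remaining integers prime to $2\kappa v$ has $T(\ell)\le N^{1+o(1)}$.

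For this $\ell$, the right side of (7) is at least $cN^{1.1}-N^{1+o(1)}$ for some $c>0$. This contradicts (6). ∎

### 3.3 Shrinking the summand

Let $A\in\mathcal C_{\rm ad}$ be a non-pointed connected étale algebra. Let $t$ be the least integer such that $A$ and $(V\oplus V^*)^{\otimes t}$ have a nontrivial common summand.

**Proposition 3.3.1.** *Suppose that $A$ has a nontrivial summand $\mu$ of size $n$ and width $w=O(N^{0.9})$, with $nw=O(N^{1.8})$. Put $L=nw/N+\log N$. Then $t=O(L\log N)$.*

*Proof.* Let $\mathbb E$ and $\mathbb E^\circ$ be the expectations for the measures (2). On $\nu\subset\mu\otimes\mu$ the double braiding is $e^{i\Theta(\nu)}$, where
$$\Theta(\nu)=\sum_{\square\in\nu}y_\square-2\sum_{\square\in\mu}y_\square.$$
Since $\theta_A=1$, we have $\mathbb E\cos\Theta=1$. We show that $\mathbb E^\circ\cos\Theta$ is noticeably smaller than $1$, and that for large $t$ the two expectations are too close for this.

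*A gap.* On the highest summand of $\mathfrak g\otimes\mathfrak g$ the double braiding is $q^4$ or $q^8$. So $\delta(\mathfrak g,\mathfrak g)\ge1/(\kappa d_{\mathfrak g})\ge N^{-6}$. Since $\mathfrak g\subset\mu\otimes\mu^*$, Lemma 2.1.2 gives
$$1-\mathbb E^\circ\cos\Theta=\tfrac12\delta(\mu,\mu)^2\ge N^{-13}.\tag{9}$$

*A tail bound.* Write $|\nu|=2n-2j$. Then $|\Theta(\nu)|=O(j+L)$. The stable product rule [Ko] is
$$\mu\otimes\mu=\sum_\tau(\mu/\tau)\cdot(\mu/\tau^*).$$
Here the dot is the Littlewood–Richardson product. For $\mathfrak{sl}_N$ the operations are componentwise and $*$ swaps the two Young diagrams; otherwise $\tau^*=\tau$.

The linear extension of $\omega$ is multiplicative for the dot product. Counting standard tableaux gives $\sum_{|\tau|=j}\omega(\tau)\omega(\mu/\tau)=\binom nj\omega(\mu)$. For $\tau\subset\mu$ we have $\omega(\tau)\ge(2w)^{-j}$. Therefore
$$\sum_{|\tau|=j}\omega(\mu/\tau)\le\omega(\mu)\,(2wn)^j/j!.$$
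By Lemma 3.1.2, the $p^\circ$-probability of a given $j$ is at most $e^{O(L)}(CL)^{2j}/j!^2$ for a constant $C$. Summing over $j$,
$$\mathbb E^\circ e^{2|\Theta|}\le e^{O(L)}.\tag{10}$$

*Comparison of moments.* All the $y_\square$ lie in $[0,2\pi/3]$. On this interval
$$y=\sin y\sum_{i\ge0}\frac{4^i\,i!^2}{(2i+1)!}\sin^{2i}(y/2),$$
and the $i$-th term is at most $(3/4)^i$. Truncate at $R=O(\log N)$ terms and use (5). This gives a function $\widetilde\Theta$, an affine combination of $\operatorname{Re}P_1,\dots,\operatorname{Re}P_R$, with $|\widetilde\Theta-\Theta|\le N^{-20}$ on the summands of $\mu\otimes\mu$.

Let $m$ be an even integer of order $C_1L$, with $C_1$ a large constant, and suppose that $t>2mR$. For $i\le m$, the function $\widetilde\Theta^i$ is a combination of functions $\nu\mapsto\chi_\nu(Y)$ with $|Y|\le mR=o(N)$. Each such $F(Y)$ is simple by (1). So Lemma 2.1.1 gives $\mathbb E\widetilde\Theta^i=\mathbb E^\circ\widetilde\Theta^i$ for $i\le m$. By Taylor's theorem and (10),
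$$|\mathbb E\cos\widetilde\Theta-\mathbb E^\circ\cos\widetilde\Theta|\le\frac{2\,\mathbb E^\circ\widetilde\Theta^m}{m!}\le2^{1-m}\,\mathbb E^\circ e^{2|\widetilde\Theta|}\le2^{-m}e^{O(L)}.$$
For large $C_1$ this is at most $N^{-20}$, contradicting (9). Hence $t\le2mR$. ∎

**Corollary 3.3.2.** *We have $t=O(\log^2N)$.*

*Proof.* The summand from Proposition 3.2.1 gives $t=O(N^{0.8}\log N)$. So $A$ has a summand of size $t$ and width at most $t$. A second application gives $t=O((t^2/N+\log N)\log N)$, and $t\log N/N\to0$. ∎

### 3.4 The possible levels

The next argument is in the spirit of Jones' quadratic tangles [J].

**Proposition 3.4.1.** *Under (3), if $\mathcal C_{\rm ad}$ contains a non-pointed connected étale algebra $A$, then either $K=N+2$, or $\mathfrak g=\mathfrak{sl}_N$ and $K=N$.*

*Proof.* By (4), no nontrivial diagram of size at most $3$ in $\mathcal C_{\rm ad}$ has trivial twist. So $t\ge4$. In particular $F(V)$ is simple, and $F$ creates no new invariant vectors in $(V\oplus V^*)^{\otimes2}$. Let $d$ be the least dimension of a nontrivial simple summand of $F((V\oplus V^*)^{\otimes2})$.

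*Step 1: $d=O(t^4)$.* Let $\mu\subset A$ have size $t$, and remove a box to get $Y$. Embed $\mu\subset Y\otimes V_t\subset V_1\otimes\dots\otimes V_t$ with each $V_i\in\{V,V^*\}$. Let $f$ be a unit vector of $\operatorname{Hom}(\mathbf 1,F\mu)$. Let $\bar f$ be its conjugate, a vector in $F(V_t^*\otimes\dots\otimes V_1^*)$. Since $|\mu|=t$, every braid translate of $f$ or $\bar f$ is killed by every cap.

If two unit vectors are contracted along an object $U$, the result has squared norm $\operatorname{Tr}(\varrho_1\varrho_2)$. Here the partial traces $\varrho_i\in\operatorname{End}(FU)$ are positive of trace $1$. Let $z$ be the contraction of $f\otimes\bar f$ along one strand. Then $\|z\|^2=1/d_V$. A contraction of braid translates of $f$ and $\bar f$ along two strands has squared norm at most $1/d$, since $\varrho_1$ vanishes on the unit summand.

Let $M$ be the double braiding of the first $t-1$ strands of $z$ with the last $t-1$. The total twist fixes $z$, because $\theta_A=1$. So $Mz=\theta_Y^{-2}z=q^{2N'+O(t)}z$, and
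$$\|Mz-z\|\gg(N/\kappa)\|z\|.$$

On the other hand, $M$ is a product of $(t-1)^2$ standard pure braid generators. Each has the form $\gamma^{-1}b^2\gamma$, where $b$ braids the two middle strands and $\gamma$ braids within each half. The operator $b^2-1$ is $O(N/\kappa)$ on the unit summand of the middle strands, and $O(1/\kappa)$ on the other summands. The component of $\gamma z$ in the unit summand has squared norm at most $1/(d\,d_V)=\|z\|^2/d$. All these operators are unitary, so the triangle inequality gives
$$N/\kappa\ll t^2\big(1/\kappa+(N/\kappa)d^{-1/2}\big).$$
Since $t^2=o(N)$, this proves $d=O(t^4)$.

*Step 2: the twist.* Diagrams of size $2$ have dimension $\asymp N^2$. By Step 1 and Corollary 3.3.2, $F(H)$ is not simple for some diagram $H$ of size $2$. So $t=4$ and $d=O(1)$. By (4), every $\nu\subset A$ of size $4$ satisfies $4N'+2c(\nu)=2\kappa$, that is,
$$c(\nu)=K-N.$$
For $\mathfrak{sl}_N$ we have $c(\nu)\in\{0,\pm2\}$, which finishes the proof.

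*Step 3: orthogonal and symplectic types.* Let $x\subset F(H)$ be simple of dimension $d$, where $H\in\{(2),(1,1)\}$. Let $\xi:\mathbf 1\to x\otimes x^*\subset F(V^{\otimes4})$ be the normalized coevaluation. Let $b_1,b_2,b_3$ be the braid generators.

The component of $\xi$ in $F(\mathbf 1)\subset F(H\otimes H)$ has squared norm $d/d_H=o(1)$. The remainder $\xi'$ lies in summands of size $4$ and content $K-N$. On these summands $b_i^2=1+(q-q^{-1})b_i$. Moreover $b_1$ and $b_3$ act on $\xi'$ by scalars.

Now $c^2_{H,H}$ acts on $\xi'$ by $q^{2(K-N-2c(H))}$. It is also a product of four conjugates of $b_2^2$ by words in $b_1,b_3$. Comparing the terms of order $1/\kappa$ gives
$$K-N-2c(H)=4\langle\xi,b_2\xi\rangle+o(1).\tag{11}$$

Let $Q_1$ and $Q_2$ be the projections of $F(V^{\otimes3})$ onto $x\otimes FV$ and $FV\otimes x$. Since $F$ is central, $b_2^{\pm1}Q_1b_2^{\mp1}=b_1^{\mp1}Q_2b_1^{\pm1}$ for one choice of sign. As $b_1$ is a scalar on the image of $Q_1$, we get
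$$|\langle\xi,b_2\xi\rangle|\le\|Q_1b_2^{\pm1}Q_1\|=\|Q_1Q_2\|.$$
Since $FV$ is simple, $\operatorname{Tr}(Q_1Q_2)=d^2/d_V$, and every simple summand of $x\otimes FV$ has dimension at least $d_V/d$. Thus $\|Q_1Q_2\|^2\le d^3/d_V^2=o(1)$. Now (11) gives $K-N=2c(H)=\pm2$. ∎

### 3.5 Simple, completely anisotropic representatives

We drop assumption (3) and allow any $\mathfrak g$. Let $Z$ be the group of invertible objects of $\mathcal C_{\rm ad}$. It spans the symmetric center of $\mathcal C_{\rm ad}$. The objects of trivial twist in $\langle Z\rangle\boxtimes\mathrm{sVec}$ form a Tannakian category of dimension $|Z|$. Let $B$ be its regular algebra, and put
$$\mathcal P=\mathcal P(\mathfrak g,k)=(\mathcal C_{\rm ad}\boxtimes\mathrm{sVec})_B.$$
Let $G:\mathcal C_{\rm ad}\to\mathcal P$ be the free module functor.

De-equivariantization commutes with centralizers [DGNO, Proposition 4.30], so $\mathcal P$ is slightly degenerate. The centralizer of $Z$ in $\mathcal C$ is $\mathcal C_{\rm ad}\vee\mathcal C_{\rm pt}$. Hence $(\mathcal C\boxtimes\mathrm{sVec})_B^0$ is the product over $\mathrm{sVec}$ of $\mathcal P$ with a pointed category, and
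$$\Pi[\mathcal C(\mathfrak g,k)]=[\mathcal P(\mathfrak g,k)].\tag{12}$$

Consider the following condition.

$(*)$ *Every nontrivial summand of $\mathfrak g\otimes\mathfrak g$ is noninvertible, generates $\mathcal C_{\rm ad}$, and is fixed by no nontrivial element of $Z$.*

If $k>4m$, the zeroth affine label of a summand of $\mathfrak g^{\otimes m}$ exceeds all its other labels. Nontrivial invertible objects move the zeroth node. So $G$ sends these summands to distinct simple objects. In particular $(*)$ holds for $k\ge9$.

**Lemma 3.5.1.** *Assume $(*)$.*

(a) *For every simple $X\in\mathcal P$ outside $\mathrm{sVec}$, there is a nontrivial $\lambda\subset\mathfrak g\otimes\mathfrak g$ with $G(\lambda)\subset X\otimes X^*$. So $\mathcal P$ is $s$-simple and $\mathcal P_{\rm pt}=\mathrm{sVec}$.*

(b) *If all connected étale algebras in $\mathcal C_{\rm ad}$ are pointed, then $\mathcal P$ is completely anisotropic.*

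*Proof.* (a) If there is no such $\lambda$, then $X\otimes G(\mathfrak g)$ is simple. The double braiding on it is a scalar, so $X$ centralizes $G(\mathfrak g\otimes\mathfrak g)$. This object generates $\mathcal P$ over $\mathrm{sVec}$, so $X\in\mathrm{sVec}$.

(b) By [DNO, Lemma 3.5 and Theorem 3.6], a connected étale algebra in $\mathcal C_{\rm ad}\boxtimes\mathrm{sVec}$ has at most twice the dimension of one in $\mathcal C_{\rm ad}$. So its dimension is at most $2|Z|$. A connected étale algebra in $\mathcal P$ therefore has dimension at most $2$. It lies in $\mathcal P_{\rm pt}=\mathrm{sVec}$, so it is trivial. ∎

**Definition 3.5.2.** A pair $(\mathfrak g,k)$ is *reduced* if $\mathfrak g$ is exceptional, or if $K\ge N$ and $\mathfrak g$ is $\mathfrak{sl}_N$ $(N\ge2)$, $\mathfrak{sp}_N$ $(N\ge4)$ or $\mathfrak{so}_N$ $(N\ge7)$. A reduced classical pair is *special* if $K=N+2$, or if $\mathfrak g=\mathfrak{sl}_N$ and $K=N$. All other reduced pairs are *basic*.

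**Theorem 1.** *There is a finite set $\Sigma_0$ such that, for basic pairs outside $\Sigma_0$, the following hold.*

(a) *$\mathcal P(\mathfrak g,k)$ is $s$-simple and completely anisotropic.*

(b) *Distinct pairs give categories that are inequivalent, even after reversing one braiding.*

(c) *$\mathcal P(\mathfrak g,k)\simeq\mathcal P(\mathfrak g,k)^{\rm rev}$ only if $\mathfrak g$ is classical and $K=N$.*

*Proof.* By [Ga, Main Theorem], each $\mathfrak g$ has non-pointed connected étale algebras at only finitely many levels, and these levels are $O(r^{3+\epsilon})$ in rank $r$. So all but finitely many reduced pairs having such an algebra satisfy (3). Part (a) now follows from Proposition 3.4.1 and Lemma 3.5.1.

Suppose that (b) or (c) fails outside every finite set. Then there is a sequence of offending equivalences $\Psi$ from $\mathcal P(\mathfrak g,k)$ to $\mathcal P(\tilde{\mathfrak g},\tilde k)$ or its reverse, with $k,\tilde k\to\infty$. Each $\Psi$ preserves dimensions, and preserves or inverts twists.

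For large $k$ we have $\mathfrak g\subset\lambda\otimes\lambda^*$ in Lemma 3.5.1(a). Applying that lemma to $X=\Psi^{-1}G(\tilde{\mathfrak g})$ gives
$$\Psi G(\mathfrak g)\subset G(\tilde{\mathfrak g}^{\otimes4}),$$
and symmetrically for $\Psi^{-1}$. So for each fixed $m$, the functor $\Psi$ eventually sends summands of $\mathfrak g^{\otimes m}$ to summands of $\tilde{\mathfrak g}^{\otimes4m}$, and likewise for $\Psi^{-1}$. Comparing dimensions and passing to a subsequence, either both Lie algebras are constant or both ranks tend to infinity.

*Constant Lie algebras.* A diagonal subsequence gives an isomorphism between the Grothendieck semirings of the two adjoint groups. Any such isomorphism is induced by an isomorphism of the groups [KLV]. So $\mathfrak g=\tilde{\mathfrak g}$, and $\Psi$ matches the adjoint objects. Their twist $\exp(2\pi ih^\vee/(k+h^\vee))$ shows that $k=\tilde k$ and that there is no reversal.

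*Unbounded ranks.* The summands of $\mathfrak g^{\otimes m}$ have even size and dimension $\asymp N^{|\lambda|}$. So $N\asymp\tilde N$, and $\Psi$ matches the summands of size $2$. There is one of these for $\mathfrak{sl}_N$, and there are two in the other types.

For $\mathfrak{sl}_N$, the twist $q^{2N}$ determines $N/\kappa\in(0,\frac12]$. The dimension $[N]^2-1$ then determines $\kappa$. In the other types the twists are $q^{2N'\pm2}$, and they determine $\kappa$ and $N'\le\kappa/2$. The two dimensions sum to $([N']+\varepsilon)^2-1$, which determines $\varepsilon$.

In all cases the two pairs agree, and a reversal forces $2N'=\kappa$, that is, $K=N$. This contradicts the choice of the sequence. ∎

## 4 An integer-valued Witt invariant

### 4.1 Construction

Call a pseudo-unitary modular category *odd* if its twists have odd order. Its modular data then lie in a cyclotomic field of odd conductor [DLN]. Fix an automorphism $\sigma$ of $\mathbb C$ with $\sigma(\zeta)^2=\zeta$ for all roots of unity $\zeta$ of odd order. There is a unique simple object $\lambda=\lambda_{\mathcal C}$ with $\chi_\lambda(X)=\sigma(d_X)$ for all $X$. It is self-dual, since this character is real. The following identity is due to Coste and Gannon [CG].

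**Lemma 4.1.1.** *In an odd category, $\lambda\otimes\lambda$ is the sum of the self-dual simple objects, each with multiplicity one.*

*Proof.* Apply $\sigma$ to the relation $STS\propto T^{-1}ST^{-1}$, and use the Galois symmetry of $S$ and $T$ [DLN]. This gives $ST^2S\propto\sigma(T)^{-1}\sigma(S)\sigma(T)^{-1}$, so $|(ST^2S)_{\mathbf 1X}|=|S_{\lambda X}|$. Bantay's formula for the Frobenius–Schur indicator [NS] and the Verlinde formula then give
$$\nu_2(Y)=\sum_X|(ST^2S)_{\mathbf 1X}|^2\,\overline{S_{YX}}/S_{\mathbf 1X}=N_{\lambda\lambda}^Y.$$
The indicator is $\pm1$ for self-dual $Y$ and $0$ otherwise. ∎

For any modular category, the spaces $\operatorname{Hom}(\mathbf 1,X_1\otimes\dots\otimes X_n)$ are the fibers of local systems $\mathcal V(X_1,\dots,X_n)$ on a smooth proper stack of twisted genus $0$ curves. For $n=4$ this stack has three boundary points. The fiber at each is a sum of *channels*, for instance
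$$\bigoplus_Y\mathcal V(X_1,X_2,Y)\otimes\mathcal V(Y,Y^*)^\vee\otimes\mathcal V(Y^*,X_3,X_4).\tag{13}$$

**Theorem (Godfard [Go1, Go2]).** *These local systems carry polarizable complex variations of Hodge structure, with rational degrees, that are preserved by the gluing, vacuum and permutation isomorphisms. The variations are unique up to shifting each $\mathcal V(X_1,\dots,X_n)$ by $\sum_is(X_i)$, for a function $s$ with $s(\mathbf 1)=0$.*

For quantum groups, such structures were studied independently in [BFM]. We apply the theorem to the Galois conjugate of an odd category $\mathcal C$ by $\sigma^{-1}$, whose twists are $\theta_X^2$. From now on $\mathcal V$ refers to this conjugate, and $\deg$ is the first Hodge degree. For self-dual simple $Y$, put
$$h(Y)=2\deg\mathcal V(\lambda,\lambda,Y)-2\deg\mathcal V(\lambda,\lambda)-\deg\mathcal V(Y,Y),\qquad\eta(\mathcal C)=h(\lambda).$$
All three spaces are lines, by Lemma 4.1.1. The number $h(Y)$ is independent of the shift and additive under $\boxtimes$, and $h(\mathbf 1)=0$.

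Moreover $h(Y)$ is an integer. It is the degree of the $Y$-channel of $\mathcal V(\lambda,\lambda,\lambda,\lambda)$ relative to the unit channel. The decomposition of a variation by degrees modulo $\mathbb Z$ is flat. The unit channel at one boundary point is spanned by $\mathrm{id}_{\lambda\otimes\lambda}$, which has a nonzero component in every channel at another.

**Proposition 4.1.2.** *Let $\mathcal C=Z(\mathcal A)$ be odd, with forgetful functor $F$. Then $\operatorname{Hom}(\mathbf 1,F\lambda)$ is one-dimensional. The function $p$ of (2), for $\mu=\lambda$, satisfies:*

(a) *$p(\lambda)\ne0$;*

(b) *if $p(Y)\ne0$, then $h(Y)=0$.*

*Proof.* The Grothendieck ring of $\mathcal A$ acts on $\operatorname{Hom}(\mathbf 1,FY)$ by encircling, using the half-braiding. For simple $Y$, the nonzero spaces among these are exactly its irreducible representations, each occurring once [O, Theorem 2.13]. Restriction to objects $F(X)$ shows that the character $x\mapsto\sigma(d_x)$ belongs to $Y=\lambda$. This proves the first claim.

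(a) On $\operatorname{Hom}(\mathbf 1,F(\lambda\otimes\lambda))$, the projection $\pi_\lambda$ acts as the idempotent $\sigma(\dim\mathcal A)^{-1}\sum_x\sigma(d_x)\,x$. As in Lemma 2.1.1, a simple $x$ has matrix coefficient $\sigma(d_x)^2/d_x$ on $f\otimes f$. So
$$\sigma(\dim\mathcal A)\,p(\lambda)=\sum_x\sigma(d_x)^3/d_x.$$
Each $d_x$ is a ratio of dimensions of objects of $\mathcal C$, so it lies in a cyclotomic field of odd conductor. Let $\mathfrak p$ be a prime of that field above $2$. Then $\sigma$ preserves $\mathfrak p$, and $\sigma(y)^2\equiv y\pmod{\mathfrak p}$ for all integral $y$.

Hence $\sigma(d_x)^3/d_x\equiv\sigma(d_x)\pmod{\mathfrak p}$; when $\mathfrak p\mid d_x$, both sides vanish. The square of the sum is therefore congruent to $\sigma(\dim\mathcal A)$. This is nonzero modulo $\mathfrak p$, because every prime dividing $\dim\mathcal C$ divides the order of $T$ [BNRW].

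(b) Let $A$ be the Lagrangian algebra, transported to the Galois conjugate category. Its iterated coproducts $v_n\in\operatorname{Hom}(\mathbf 1,A^{\otimes n})$ are invariant under ribbon braids. So they are global flat sections of $\mathcal V(A,\dots,A)$, where we place the multiplicity spaces of $A$ in degree $0$. Associativity says that the single flat section $v_4$ restricts, at each boundary point, to the contraction of $v_3\otimes v_3$ by $v_2^{-1}$.

By the theorem of the fixed part, the Hodge components of a global flat section are flat. So for $u>0$ the sections $u^{\deg}v_n$ are flat. They satisfy the same gluing, vacuum and permutation identities as the $v_n$. They therefore define a continuous family of algebra structures $A_u$ on the object $A$, with $A_1=A$. Separable algebras are rigid, since their higher Hochschild cohomology vanishes. So $A_u\cong A$ for $u$ near $1$.

Compose multiplication with comultiplication, and compress the result to $\lambda\otimes\lambda$. On the summand $Y$ this is a scalar $c_Y$, and its trace shows that $c_Y\ne0$ exactly when $p(Y)\ne0$. Since $\lambda$ has multiplicity one in $A$, the scalar $c_Y$ is an isomorphism invariant of the algebra. It is the contraction of two copies of $v_3(\lambda,\lambda,Y)$ with $v_2(Y,Y)^{-1}$ and two copies of $v_2(\lambda,\lambda)^{-1}$. Hence
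$$c_Y(A)=c_Y(A_u)=u^{h(Y)}c_Y(A).$$ ∎

Proposition 4.1.2 shows that $\eta$ vanishes on odd Drinfeld centers. Since $\eta$ is additive, it depends only on the Witt class of an odd category.

### 4.2 Computation for $\mathfrak{sl}_N$

Let $N=2b+1\ge3$, $k=2a\ge2$ and $\kappa=N+k$. Then $\mathcal C=\mathcal C(\mathfrak{sl}_N,k)$ is odd, since its twists have order dividing $N\kappa$. The self-dual weights are given by
$$Y+\rho=(x_1,\dots,x_b,0,-x_b,\dots,-x_1),\qquad a+b\ge x_1>\dots>x_b\ge1.$$
The weight $\lambda$ is the one whose doubled coordinates are $\{-b,\dots,b\}$ modulo $\kappa$. For $0\le n\le\kappa$, put $\langle n\rangle=\min(n,\kappa-n)$. For $u\notin\mathbb Z$, put $(\!(u)\!)=u-\lfloor u\rfloor-\frac12$.

**Lemma 4.2.1.** *Suppose that $\mathcal V(X_1,\dots,X_4)$ has rank $2$. Suppose that at the three boundary points the twists of the two channels have ratios $e^{4\pi iu_j}$, for $j=0,1,2$, with each $u_j$ of odd denominator. If none of the $2u_j$ or $u_0\pm u_1\pm u_2$ is an integer, then the degrees of the channels at the first point differ by*
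$$\Delta=\sum_{\pm,\pm}(\!(u_0\pm u_1\pm u_2)\!)-2(\!(2u_0)\!),$$
*up to a universal sign.*

*Proof.* Rescale the three local monodromies to have eigenvalues $e^{\pm2\pi iu_j}$. By the lantern relation their product is a scalar. It has odd order and determinant $1$, so it equals $1$. After a further twist of rank one, we have the irreducible hypergeometric local system with exponents $\pm u_0$ and $u_1\pm u_2$. Its variation of Hodge structure is unique up to shift.

Its local Hodge numbers are known [F]. Up to a universal sign, the degrees of the two eigenlines differ by $n-1$. Here $n$ is the number of exponents $u_1\pm u_2$ on the arc of $\mathbb R/\mathbb Z$ from $u_0$ to $-u_0$. Evaluating the sawtooth functions gives $\Delta=n-1$. ∎

We fix the overall sign of $h$ so that the next formula holds.

**Proposition 4.2.2.** *We have $h(Y)=\sum_{i=1}^b\big(\langle2i\rangle-\langle2x_i\rangle\big)$. In particular, $h$ attains its maximum only at $Y=\lambda$.*

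*Proof.* Every self-dual weight is reached from $0$ by steps $Y\to Y'$ that replace one $x_i$ by $x_i+1$. Fix such a step. Put $m=2x_i+1$, so that $3\le m\le\kappa-2$. Put $U=Y-\epsilon_{N+1-i}$. The self-dual summands of $U\otimes V$ are exactly $Y$ and $Y'$.

Both $\mathcal V(U,V,V,U)$ and $\mathcal V(U,V,\lambda,\lambda)$ have rank $2$. At the first boundary point their channels are $Y'$ and $Y$, so $u_0=m/\kappa$.

For the first local system, $u_1=2/\kappa$ and $u_2=m/\kappa$. Hence
$$\Delta_1=(\!(\tfrac{2m+2}\kappa)\!)+(\!(\tfrac{2m-2}\kappa)\!)-2(\!(\tfrac{2m}\kappa)\!).$$

For the second, $\lambda\otimes V$ has two summands. They come from the coordinates whose doubles are $b$ and $b-1$ modulo $\kappa$, so their conjugated twists have ratio $e^{\pm2\pi i/\kappa}$. Both occur as channels: otherwise two local monodromies, and hence the third, would be scalar. So we may take $u_1=u_2=(\kappa+1)/(2\kappa)$, and
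$$\Delta_2=(\!(\tfrac{m+1}\kappa)\!)+(\!(\tfrac{m-1}\kappa)\!)+2(\!(\tfrac m\kappa)\!)-2(\!(\tfrac{2m}\kappa)\!).$$

By (13), the degrees of $\mathcal V(U,V,Y)$ and $\mathcal V(U,V,Y')$ cancel in $2\Delta_2-\Delta_1$. This leaves
$$h(Y')-h(Y)=2\Delta_2-\Delta_1=-2+\mathbb 1_{m-1>\kappa/2}+2\cdot\mathbb 1_{m>\kappa/2}+\mathbb 1_{m+1>\kappa/2}=\langle m-1\rangle-\langle m+1\rangle.$$
This proves the formula. The numbers $\langle2x_i\rangle$ are distinct positive integers, and they equal $1,\dots,b$ only for $Y=\lambda$. ∎

Evaluating at $Y=\lambda$ gives the following.

**Theorem 2.** *The function $\eta$ is a homomorphism onto $\mathbb Z$ from the group of Witt classes of odd categories. For $a,b\ge1$,*
$$\eta\big(\mathcal C(\mathfrak{sl}_{2b+1},2a)\big)=\begin{cases}b(b+1)/2&\text{if }b\le a,\\ a(2b+1-a)/2&\text{if }b\ge a.\end{cases}$$

The uniqueness of the maximum also controls étale algebras.

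**Proposition 4.2.3.** *For odd $N\ge3$ and even $k$, every connected étale algebra $A\in\mathcal C(\mathfrak{sl}_N,k)$ is pointed.*

*Proof.* Put $\mathcal D=(\mathcal C_A^0)^{\rm rev}$ and $M=\lambda_{\mathcal D}$. Apply Proposition 4.1.2 to the odd category $\mathcal C\boxtimes\mathcal D=Z(\mathcal C_A)$. It gives $p(\lambda\boxtimes M)\ne0$. It also shows that $p(Y\boxtimes M)\ne0$ forces $h(Y)=-\eta(\mathcal D)=h(\lambda)$. By Proposition 4.2.2, this happens only for $Y=\lambda$.

Suppose that $F(V)\otimes M'$ is simple for every simple $M'\in\mathcal D$. Lemma 2.1.1, applied to $V\boxtimes M'$ and to $\mathbf 1\boxtimes M'$, gives
$$\sum_{Y,M''}p(Y\boxtimes M'')\Big(\chi_Y(V)-\frac{\chi_\lambda(V)^2}{d_V}\Big)\chi_{M''}(M')=0\quad\text{for all }M'.$$
The $S$-matrix of $\mathcal D$ is invertible, so the coefficient of $\chi_M$ vanishes. Thus $\chi_\lambda(V)=\sigma(d_V)$ equals $0$ or $d_V$.

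Neither is possible. The number $d_V\ne0$ is a sum of $N$ consecutive $\kappa$-th roots of unity, with $2\le N\le\kappa-2$. Any other sum of $N$ distinct $\kappa$-th roots of unity has smaller modulus. Only $\zeta\mapsto\zeta^{\pm1}$ keeps the roots consecutive, and $\sigma$ is not of this form because $\kappa\ge5$.

So some $F(V)\otimes M'$ is not simple. Since $V\otimes V^*=\mathbf 1\oplus\mathfrak g$, the module $F(\mathfrak g)$ has a dyslectic summand. If $A$ were not pointed, Lemma 3.1.1 would put a nontrivial summand of $\mathfrak g\otimes\mathfrak g$ in $A$. Its twist is $e^{2\pi in/\kappa}$ with $n\in\{N,2N,2N\pm2\}$. This is never $1$, since $\kappa$ is odd and $\kappa\ge N+2$. ∎

## 5 Witt group relations

### 5.1 Conformal embeddings

Write $[\mathfrak g,k]$ for $[\mathcal C(\mathfrak g,k)]$. We identify isomorphic Lie algebras, and put $[\mathfrak{so}_3,k]=[\mathfrak{sl}_2,2k]$ and $[\mathfrak{so}_4,k]=[\mathfrak{sl}_2,k]^2$. Conformal embeddings give the following relations [DMNO, Section 6.2 and Appendix]:
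$$\begin{aligned}
&\text{(R1)}\ \ [\mathfrak{sl}_N,k][\mathfrak{sl}_k,N]=[\mathfrak{sl}_{Nk},1], &&\text{(R5)}\ \ [\mathfrak{sl}_N,N]=[\mathfrak{so}_{N^2-1},1],\\
&\text{(R2)}\ \ [\mathfrak{so}_N,k][\mathfrak{so}_k,N]=[\mathfrak{so}_{Nk},1], &&\text{(R6)}\ \ [\mathfrak{sl}_N,N+2]=[\mathfrak{sl}_{N(N+1)/2},1],\\
&\text{(R3)}\ \ [\mathfrak{sp}_{2n},k][\mathfrak{sp}_{2k},n]=[\mathfrak{so}_{4nk},1],\quad &&\text{(R7)}\ \ [\mathfrak{so}_N,N+2]=[\mathfrak{so}_{(N-1)(N+2)/2},1],\\
&\text{(R4)}\ \ [\mathfrak{so}_N,2]=[\mathfrak{sl}_N,1], &&\text{(R8)}\ \ [\mathfrak{sp}_{2n},n+1]=[\mathfrak{so}_{n(2n+1)},1].
\end{aligned}$$
Call the classes $[\mathfrak{sl}_N,1]$ and $[\mathfrak{so}_N,1]$ *elementary*. They are pointed or Ising, so the relations among them are explicitly known [DGNO, Appendices A and B; DNO, Section 2].

### 5.2 A classification of relations

**Theorem 3.** *There is a finite set $\Sigma$ of basic pairs with the following properties.*

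(a) *Let $\mathcal W_0$ be generated by the pointed classes, the Ising classes and the classes of the pairs in $\Sigma$. Modulo $\mathcal W_0$, every $[\mathfrak g,k]$ lies in the group generated by the classes of basic pairs outside $\Sigma$. A product $\prod[\mathfrak g,k]^{e(\mathfrak g,k)}$ over such pairs lies in $\mathcal W_0$ if and only if the exponents of $[\mathfrak{so}_N,N]$ and $[\mathfrak{sp}_{2n},n]$ are even and all other exponents are zero.*

(b) *The group of all relations in $\mathcal W$ among the classes $[\mathcal C(\mathfrak g,k)]$ is generated by (R1)–(R8), the relations among elementary classes, and at most $|\Sigma|$ further relations.*

*Proof.* Relations (R1)–(R4) express every class through elementary classes and classes of reduced pairs. Relations (R5)–(R8) eliminate the special pairs. Relations (R2) and (R3) show that $[\mathfrak{so}_N,N]^2$ and $[\mathfrak{sp}_{2n},n]^2$ are elementary.

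The images under $\Pi$ of the classes from $\Sigma_0$ involve finitely many generators of $s\mathcal W/s\mathcal W_{\rm pt}$. Form $\Sigma$ by adding to $\Sigma_0$ the basic pairs whose category $\mathcal P$ is one of these generators or the reverse of one. This set is finite by Theorem 1(b).

By (12) and Theorem 1, the basic pairs outside $\Sigma$ map to generators that are distinct even up to reversal. None of them occurs in $\Pi(\mathcal W_0)$. They are equivalent to their own reverses only when $K=N$. The presentation in Section 2.2 now gives (a).

For (b), use (R1)–(R8) to rewrite any relation in terms of elementary and basic classes, with exponents $0$ or $1$ when $K=N$. By (a), no basic pair outside $\Sigma$ remains. The group of relations among elementary classes and classes from $\Sigma$, modulo those among elementary classes alone, embeds in $\mathbb Z^\Sigma$. So it has at most $|\Sigma|$ generators. ∎

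**Corollary 5.2.1.** *With finitely many exceptions, $[\mathfrak g,k]$ has finite order exactly in the following cases:*

- *$\mathfrak g=\mathfrak{sl}_N$ and $k\in\{1,N,N\pm2\}$;*
- *$\mathfrak g=\mathfrak{so}_N$ and $k\in\{1,2,N,N\pm2\}$;*
- *$\mathfrak g=\mathfrak{sp}_{2n}$ and $k\in\{n,n\pm1\}$.*

### 5.3 The case $N+k$ odd

**Theorem 4.** *The classes $[\mathfrak{sl}_N,k]$ with $N\ge3$ odd and $k$ even are $\mathbb Z$-linearly independent modulo pointed and Ising classes. Consequently, all relations among the classes $[\mathfrak{sl}_N,k]$ with $N+k$ odd follow from (R1) and the relations among the pointed classes $[\mathfrak{sl}_{2m},1]$.*

*Proof.* Let $N\ge3$ be odd and $k$ even. Then $|Z|=\gcd(N,k)$ is odd.

*Simplicity and anisotropy.* No nontrivial summand of $\mathfrak g\otimes\mathfrak g$ is invertible. Suppose that one is fixed by an element of $Z$ of order $e\ge3$. Its zeroth affine label is at least $k-4$ and is repeated $e$ times. Since $2e\mid k$, this forces $e=3$ and $k=6$, with label $2$ at the nodes $0$, $N/3$ and $2N/3$. That weight occurs in $\mathfrak g\otimes\mathfrak g$ only for $N=3$.

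So $(*)$ holds unless $(N,k)=(3,6)$. In that case $\mathcal P$ is the product of $\mathrm{sVec}$ with a simple non-pointed modular category [S1, Theorem 1], and the proof of Lemma 3.5.1(b) still applies. By Lemma 3.5.1 and Proposition 4.2.3, every $\mathcal P(\mathfrak{sl}_N,k)$ is therefore $s$-simple and completely anisotropic.

*No reversals.* Here $\mathcal P=\mathcal P_0\boxtimes\mathrm{sVec}$, where $\mathcal P_0$ is spanned by the simple objects with twist of odd order. The category $\mathcal C$ is Witt equivalent to the product of $\mathcal P_0$ with an odd pointed category. Pointed classes have finite order, so $\eta(\mathcal P_0)=\eta(\mathcal C)$, which is positive by Theorem 2. Hence no category in the family is equivalent to the reverse of itself or of another.

*No coincidences.* The dimensions of the objects of $\mathcal P$ generate $\mathbb Q(\cos(2\pi/\kappa))$. Indeed, only $\zeta\mapsto\zeta^{\pm1}$ fixes $d_{\mathfrak g}=d_V^2-1$, as in Proposition 4.2.3. This field determines the odd number $\kappa$.

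Put $n=\min(N,k)$ and $R(i)=\kappa\prod_{j=1}^i(2\sin(\pi j/\kappa))^{-2}$. Then $R(i)R(\kappa-1-i)=1$. The formula for $\dim\mathcal C$ gives
$$\dim\mathcal P_0=\gcd(N,k)^{-1}\prod_{i=1}^{n-1}R(i).$$
If $\kappa-2i=2u+1>0$, then
$$R(i)=\prod_{l=1}^u4\cos^2\frac{(2l-1)\pi}{2\kappa}\ \ge\ \prod_{l=1}^u4\cos^2\frac{(2l-1)\pi}{2(2u+1)}=\kappa-2i.$$
Also $\gcd(N,k)\le\kappa-2n$. So replacing $n$ by $n'$, with $n<n'<\kappa/2$, multiplies $\dim\mathcal P_0$ by at least $(\kappa-2n)/(\kappa-2n')>1$. Thus $\mathcal P$ determines $\{N,k\}$, and parity determines $N$.

Independence now follows from (12) and Section 2.2. Finally, (R1) eliminates the pairs with $N$ even and $k\ge3$ odd. ∎

## 6 Future directions

It remains to find the set $\Sigma$. The threshold on $N$ in Section 3 is far too large for a computer search, while the method of Section 4 has no threshold. Extending that method to twists of even order seems the natural route to the full list of sporadic relations.

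Our results also give a test for whether the classes $[\mathcal C(\mathfrak g,k)]$ generate the pseudo-unitary Witt group. If they do, then all but finitely many pseudo-unitary, completely anisotropic, $s$-simple categories are among the $\mathcal P(\mathfrak g,k)$ and their reverses.
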